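\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ql}{q_{\mathrm{lin}}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\rk}{rank}

\title{The generalized Ramsey numbers $f(n,p,\ql)=\lambda_pn+o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which any $p$ vertices span at least $q$ colors. At the linear threshold $\ql=\binom p2-p+3$, its asymptotic value was known only for $p\le5$. We prove that $f(n,p,\ql)/n$ has a limit $\lambda_p$ for every $p$, that $\lambda_6=\frac56$ and $\lambda_7=\frac{121}{133}$, and that $\lambda_p<1$ for all $p\ge4$. We also show that $1-\lambda_p$ is $e^{-\Theta(p\log p)}$ if $p\equiv1\pmod{12}$, and $e^{-\Theta(p)}$ otherwise.
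\end{abstract}

\maketitle

\section{Introduction}

The following extension of the multicolor Ramsey problem goes back to Erd\H{o}s and Shelah~\cite{E75}.

\begin{definition}
Let $p\ge3$ and $2\le q\le\binom p2$. An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if any $p$ vertices span at least $q$ colors. We write $f(n,p,q)$ for the fewest colors in such a coloring.
\end{definition}

Erd\H{o}s and Gy\'arf\'as~\cite{EG} showed that, for fixed $p$, this function first becomes linear in $n$ when $q$ reaches
\[
\ql=\binom p2-p+3.
\]
The coefficient of $n$ is trivially $1$ for $p=3$, and it was known in two other cases. Bennett, Cushman, Dudek and Pra\l at~\cite{BCDP} proved that $f(n,4,5)=\frac56n+o(n)$ (see also Joos and Mubayi~\cite{JM}). Bennett, Cushman and Dudek~\cite{BCD24} proved that $f(n,5,8)=\frac67n+o(n)$, matching a lower bound of Gomez-Leos, Heath, Parker, Schwieder and Zerbib~\cite{GHPSZ}.

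For $p\ge6$, the best bounds we know of come from~\cite{BCD23}:
\[
(1-\pi_{p-2})n+o(n)\le f(n,p,\ql)\le n+o(n).
\]
Here $\pi_kn^2+o(n^2)$ is the largest size of a triple system on $n$ vertices with no $k$ edges on $k+2$ vertices. Delcourt and Postle~\cite{DP24} proved that $\pi_k$ exists. We have $\pi_4=\frac7{36}$ by~\cite{GJKKLP} and $\pi_5=\frac15$ by~\cite{GKLPS}. Recently Chao, Huang and Liu~\cite{CHL} showed that $\pi_k=\frac15$ for all odd $k\ge3$ and $\pi_k>\frac16$ for all even $k\ge4$. Thus for every $p\ge6$ the known coefficients were below $\frac56$ on one side and equal to $1$ on the other.

In this paper we treat all $p$.

\begin{theorem}\label{thm:limit}
For every $p\ge3$ there is a constant $\lambda_p$ such that $f(n,p,\ql)=\lambda_pn+o(n)$.
\end{theorem}

\begin{theorem}\label{thm:small}
We have
\[
f(n,6,12)=\frac56n+o(n)\qquad\text{and}\qquad f(n,7,17)=\frac{121}{133}n+o(n).
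\]
\end{theorem}

\begin{theorem}\label{thm:large}
There are constants $C_1,C_2>0$ such that for every $p\ge4$,
\begin{align*}
e^{-C_1p}\le 1-\lambda_p&\le e^{-C_2p}&&\text{if }p\not\equiv1\pmod{12},\\
p^{-C_1p}\le 1-\lambda_p&\le p^{-C_2p}&&\text{if }p\equiv1\pmod{12}.
\end{align*}
In particular, $\lambda_p<1$ for all $p\ge4$, and $\lambda_p\to1$ as $p\to\infty$.
\end{theorem}

We prove the lower bounds on $f$ first, since they suggest the constructions. The upper bounds all follow from one packing lemma, which also recovers the upper bound of~\cite{BCD24}. The only substantial outside tool is a matching theorem of Joos, Mubayi and Smith~\cite{JMS}.

\section{Gadgets and tight sets}

Fix $p\ge3$. A \emph{gadget} is a finite edge-colored graph without isolated vertices. Its \emph{points} are its vertices and its colors. A \emph{flag} is a pair consisting of a vertex and a color. An edge of that color at that vertex \emph{hits} the flag.

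For a vertex set $S$, let $r(S)$ be the number of edges in $S$ minus the number of colors on them, and let $\df(S)=|S|-r(S)$. A coloring of $K_n$ is a $(p,\ql)$-coloring exactly when every $p$-set has $\df(S)\ge3$.

For an edge set $F$, let $\pt(F)$ consist of the endpoints and colors of its edges, and let $\delta(F)=|\pt(F)|-|F|$. If $S$ is the set of endpoints of $F$, then $\delta(F)\ge\df(S)$, with equality when $F$ contains all edges in $S$. For disjoint $F$ and $F'$,
\begin{equation}\label{eq:delta}
\delta(F\cup F')=\delta(F)+\delta(F')-|\pt(F)\cap\pt(F')|.
\end{equation}

\begin{definition}
A gadget is \emph{sparse} if $\df(S)\ge2$ whenever $2\le|S|\le p$. A set $S$ is \emph{tight} if it spans an edge, $|S|\le p$ and $\df(S)=2$. A sparse gadget is \emph{good} if it has no tight $p$-set, and \emph{saturated} if every tight set is a clique.
\end{definition}

The points of a tight set are its vertices and the colors on its edges. Its flags are the flags formed from these points. In a sparse gadget, each vertex of a tight set $S$ with $|S|\ge3$ lies on an edge whose color is repeated in $S$, since otherwise removing that vertex would lower $\df(S)$.

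We can \emph{saturate} a good gadget by adding the edges missing from its tight sets, each in its own new color. This changes no value of $r$, and the only new tight sets are the new edges.

Our first lemma adapts an argument of Delcourt and Postle~\cite{DP24}.

\begin{lemma}\label{lem:good}
Every $(p,\ql)$-coloring of $K_n$ with fewer than $2(n-p)$ colors is good.
\end{lemma}

\begin{proof}
Otherwise let $S$ be a largest set with $2\le|S|<p$ and $\df(S)\le1$. Then $|S|\ge3$. Link two vertices outside $S$ if they send a common color to $S$. A set $W$ that is connected by links has $r(S\cup W)\ge r(S)+|W|-1$, and so $\df(S\cup W)\le2$. Hence each component $W$ has $|S\cup W|<p$.

By maximality $\df(S\cup W)\ge2$, so $r(S\cup W)-r(S)\le|W|-1$. The edges between $S$ and $W$ therefore have at least $(|S|-1)|W|\ge2|W|$ colors. Different components send disjoint sets of colors to $S$, so there are at least $2(n-p)$ colors.
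\end{proof}

For the rest of this section the gadget is good and saturated.

\begin{lemma}\label{lem:union}
Let $S$ and $T$ be tight sets with at least two common points and $|S\cup T|\le p$. Then $S\cup T$ is tight, and each of its edges lying in neither $S$ nor $T$ has a color that is not repeated in $S\cup T$. If $|S\cap T|\le1$, there are exactly two common points. Otherwise $S\cap T$ is tight and contains all the common points.
\end{lemma}

\begin{proof}
Let $y$ be the number of common points minus the number of common edges. If $|S\cap T|\le1$, there are no common edges. Otherwise $y$ equals $\df(S\cap T)$ plus the number of common colors missing from $S\cap T$. In both cases $y\ge2$. The set $F$ of edges lying in $S$ or in $T$ satisfies
\[
2\le\df(S\cup T)\le\delta(F)=4-y.
\]
So equality holds throughout, which gives all the assertions.
\end{proof}

An \emph{atom} at a flag $\phi$ is a minimal tight set $A$ containing $\phi$. We then call $\phi$ a \emph{key flag} of $A$. An \emph{extension} of a tight set $S$ is an atom $A\not\subseteq S$ at a flag of $S$.

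\begin{lemma}\label{lem:ext}
Let $A$ be an extension of $S$ at $\phi$, with $|S\cup A|\le p$. Then $S\cup A$ is tight, and the only common points of $S$ and $A$ are those of $\phi$. Every other extension of $S$ is an extension of $S\cup A$.

Consequently, if $A_1,\dots,A_k$ are distinct extensions of $S$ and $|S|+\sum(|A_i|-1)\le p$, then their union with $S$ is a tight set of exactly this size.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:union} and the minimality of $A$.

Suppose that $A'\subseteq S\cup A$ is an extension of $S$ at $\phi'$. By the first assertion, no edge of $A'$ lies in $S$. Each vertex of $A'$ lies on an edge of $A'$ whose color is repeated in $S\cup A'$, and by Lemma~\ref{lem:union} these edges lie in $A$. So $A'\subseteq A$. This forces $\phi'=\phi$, and then $A'=A$.
\end{proof}

If $B\ne B'$ are atoms at the same flag and $|B|+|B'|-1\le p$, we call the tight set $B\cup B'$ their \emph{join}. Its edges that lie in neither $B$ nor $B'$ are its \emph{cross edges}.

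\begin{lemma}\label{lem:join}
Let $J$ be the join of $B$ and $B'$. The only tight subset of $J$ that has at least three vertices and contains a cross edge is $J$ itself. If $|J|\ge4$, then $J$ determines $\{B,B'\}$ and has at least $(|J|-2)^2+1$ key flags.
\end{lemma}

\begin{proof}
Let $T$ be such a subset, and let $F$ and $F'$ be its edge sets in $B$ and $B'$. Colors of cross edges are not repeated. Hence $F\cup F'$ covers $T$, both sets are nonempty, and $\delta(F\cup F')=2$. By \eqref{eq:delta}, both $T\cap B$ and $T\cap B'$ are tight and contain the common flag. So $T=J$.

Now let $|J|\ge4$ and $|B|\ge|B'|$. The maximal proper tight subsets of $J$ with at least three vertices are $B$ and, if $|B'|\ge3$, also $B'$. If $|B'|=2$, then $B'$ is the only edge outside $B$ with a repeated color. Thus $J$ determines both atoms.

There are at least $|J|-2$ cross edges. The color of each forms a key flag with each of the $|J|-2$ vertices not on it. One more key flag consists of a vertex of $B'\setminus B$ and a color of $B$ that is missing from $B'$.
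\end{proof}

A tight $3$-set is a \emph{cherry}. It has two edges of one color, which meet at its \emph{apex}, and a \emph{base} of another color. The apex and the color of the base form its \emph{apex flag}. The atoms with at most three vertices are the edges, at the flags they hit, and the cherries, at their apex flags. A flag is \emph{blocked} if it has such an atom, and \emph{free} otherwise.

The join of a cherry and an edge is a \emph{paw}, and the join of two cherries is a \emph{bowtie}. Paws and bowties are called \emph{roots}.

\section{Lower bounds}

Throughout this section we consider a good coloring of $K_n$ with $N$ colors, and we put $D=n(n-1)-nN$. As in~\cite{BCD24}, we count hit flags. If $h(\phi)$ edges hit $\phi$, then $D=\sum_\phi(h(\phi)-1)$. Any two edges hitting the same flag span a cherry, so
\begin{equation}\label{eq:D}
D\le\#\{\text{cherries}\}-\#\{\text{unhit flags}\}.
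\end{equation}

Let $p\ge5$, and suppose there are $\rho$ roots and $z$ free flags. The apex flag of $g$ cherries yields at least $g$ paws if it is hit, and at least $g-1$ bowties otherwise. Hence
\begin{equation}\label{eq:roots}
D\le\rho-z.
\end{equation}

\subsection{The cases $p=6$ and $p=7$}

\begin{prop}\label{prop:6}
If $p=6$, then $D\le\frac13\binom n2$.
\end{prop}

\begin{proof}
By \eqref{eq:D}, $D$ is at most the number of cherries that have an extension with at most three vertices at their apex flag. We show that these cherries are edge-disjoint.

Suppose that two of them, $T_1$ and $T_2$, share an edge, and let $A_1,A_2$ be their extensions. The set $Q=T_1\cup T_2$ is tight. It is not a paw, since a paw contains only one cherry, so neither $A_i$ lies in $Q$. The two apex flags differ because $|T_1\cap T_2|=2$. Hence $A_1$ and $A_2$ are distinct extensions of $Q$. Adding one or both of them gives a tight $6$-set, a contradiction.
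\end{proof}

\begin{prop}\label{prop:7}
If $p=7$, then $D\le\frac{24}{133}\binom n2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext}, a flag is the apex flag of at most two cherries and a key flag of at most one tight $4$-set. Call a tight set $S$ \emph{closed} if it lies in no tight set of size $|S|+1$.

\begin{observation}\label{obs:closed}
If a cherry $T$ is an extension of a tight $4$-set $Q$ at a flag that is not hit inside $Q$, then both $T$ and $Q$ are closed.
\end{observation}

\noindent Indeed, suppose that adding a vertex $w$ to one of them gives a tight set. If $w\notin Q\cup T$, then $Q\cup T\cup\{w\}$ is a tight $7$-set. Otherwise the enlarged set meets the other set in the edge from $w$ to the apex of $T$. By Lemma~\ref{lem:union} this edge hits the flag, which is impossible.

For each hit flag $\phi$, mark $h(\phi)-1$ of the cherries spanned by the edges that hit it. Give charge $133$ to each marked cherry, $-133$ to each unhit flag and $-24$ to each edge. The total charge is $133D-24\binom n2$, and we show that it is not positive.

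A closed cherry is marked, shares no edge with another cherry, and has an unhit apex flag. It collects the charge of its three edges and passes the resulting $61$ to its apex flag. Every unhit flag now has charge at most $-11$. It remains to pay for each marked cherry $T$ that is not closed. Let $\phi$ be its apex flag.

{\bf Case 1:} $\phi$ is hit. Fix a paw $Q$ containing $T$. It has at least five key flags.

Suppose that $Q$ is not closed. By Observation~\ref{obs:closed}, none of its key flags is an apex flag, and by Lemma~\ref{lem:ext} at most two are hit. So one of them still has charge $-133$, and $T$ takes it.

Suppose that $Q$ is closed. Then its key flags are unhit. The edge of $Q$ that hits $\phi$ lies in no cherry, and it plays this role in at most four paws. Now $T$ takes five key flags of $Q$, its own three edges and a quarter of that edge. It ends with at most $133-55-72-6=0$.

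{\bf Case 2:} $\phi$ is unhit and is the apex flag of no other cherry. Then $T$ takes $\phi$ and ends with $0$.

{\bf Case 3:} $\phi$ is unhit and is the apex flag of a second cherry $T'$. Let $Q$ be a tight $4$-set containing $T$. By Observation~\ref{obs:closed}, $Q$ and $T'$ are closed. So $\phi$ has charge $-72$, and taking it leaves $T$ with $61$.

Since $Q$ is closed and $r(Q)=2$, it contains at most two marked cherries. If only one of them falls under Case 3, its three edges pay for it. If two do, they take their five edges and one key flag of $Q$, and end with at most $122-120-11<0$. Such a key flag exists: of the $16$ flags of $Q$, at most $12$ are hit inside $Q$ and at most $3$ are apex flags of its cherries. It is unhit because $Q$ is closed.

Finally, no charge is taken twice. By Observation~\ref{obs:closed}, the flags $\phi$ in Cases 2 and 3 are not key flags of any tight $4$-set. A cherry that shares an edge with a closed tight $4$-set lies inside it. And the sets $Q$ in Case 3 are not paws.
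\end{proof}

\subsection{Large $p$}

\begin{prop}\label{prop:exp}
If $p\ge100$, then $D\le p^2\,0.95^{\lfloor p/20\rfloor}n^2$.
\end{prop}

\begin{proof}
We may assume that $D>0$, so $N<n$ and $z<\rho$. Put $L=\lfloor p/20\rfloor$ and $\theta=0.95$.

A \emph{handle} of a tight set is a flag at which it has an extension with at most five vertices. Call a join $B$ with $|B|\ge4$ \emph{rich} if one of the following holds:
\begin{itemize}
\item $B$ is a root and at least two of its key flags are handles;
\item $B$ has at least $(|B|-1)/6$ handles that are not key flags.
\end{itemize}
Let $\mc F$ be the family of rich joins with at most $L$ vertices. A root outside $\mc F$ has four key flags that are free and are key flags of no other root. So $\mc F$ contains at least $\rho-z/4\ge\frac34\rho$ roots.

Consider a join of $B$ and $B'$ at $\phi$. By Lemma~\ref{lem:ext}, the handles of $B$ and $B'$ other than $\phi$ are distinct handles of the join, and they are not key flags of it. It follows that the join is rich in two situations:
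\begin{enumerate}[label=(\roman*)]
\item $B,B'\in\mc F$. Here $B$ supplies at least $(|B|-1)/6$ handles, and likewise for $B'$.
\item $B\in\mc F$, $|B'|\le3$, and $B$ has a blocked key flag other than $\phi$. Here $B$ supplies at least $(|B|+1)/6$ handles.
\end{enumerate}

Give each tight set $B$ weight $\theta^{|B|-1}$, so that weights multiply under joins. Let $W\ge\frac34\theta^4\rho$ be the total weight of $\mc F$. For a free flag, let $y$ be the total weight of its atoms in $\mc F$. Their pairwise joins have total weight at least $(y^2-y)/2\ge y-\frac98$. Also, each $B\in\mc F$ has at least four key flags that are either free or usable in (ii). By Lemma~\ref{lem:join}, we obtain distinct rich joins of total weight at least $4\theta^2W-\frac98z$. Those outside $\mc F$ have weight at least
\[
(4\theta^2-1)W-\tfrac98\rho\ge0.4\rho.
\]
Hence there are at least $0.4\,\theta^{-L}\rho$ rich joins with size in $(L,2L]$. Since $D\le\rho$, it suffices to show that for each $t\in(L,2L]$ there are at most $2pn^2$ rich joins of size $t$.

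Suppose there are more. For each of them choose one key flag and one cross edge. Then some join $J$ has a chosen flag $\phi$ and a chosen edge $e$ that are each chosen by at least $p$ joins. By Lemmas~\ref{lem:union} and~\ref{lem:join}, the joins choosing $\phi$ meet pairwise only in the vertex of $\phi$, and those choosing $e$ meet pairwise only in $e$. So any tight set containing $J$ can be enlarged by exactly $t-1$ vertices, or by exactly $t-2$ vertices, as long as the size stays at most $p$.

Let $S_0$ be the union of six joins choosing $\phi$, one of which is $J$. By Lemma~\ref{lem:ext} it has at least $t-1$ handles. Adding extensions at these handles gives tight sets $S_0\subset S_1\subset\dots\subset S_{t-1}$, growing by between one and four vertices at each step. All have size at most $10t\le p$.

Take the largest $k$ with $|S_0|+k(t-1)\le p$, and note that $k\ge3$. For the least $i$ with $|S_i|+k(t-1)\ge p$, the excess $j$ over $p$ is at most $3$. Enlarge $S_i$ by $t-2$ vertices $j$ times, and by $t-1$ vertices $k-j$ times. The result is a tight $p$-set, a contradiction.
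\end{proof}

\subsection{The case $p\equiv1\pmod{12}$}

Here we grow each root until it has many free flags, and then show that these flags are shared in a tree-like way. Chao, Huang and Liu~\cite{CHL} use a strategy of this kind for hypergraphs.

\begin{prop}\label{prop:12}
Let $p\ge100$ and $p\equiv1\pmod{12}$, and put $L=\lfloor p/6\rfloor-2$. Then $D\le2n^2/\lfloor(L-4)/2\rfloor!$.
\end{prop}

\begin{proof}
Again assume that $D>0$. We define \emph{stacks} recursively. Every root is a stack. Suppose that a stack $B$ has at most $L$ vertices and that at least half of its key flags are blocked. At each blocked key flag, join $B$ with one atom of size at most three. These joins are stacks, called the \emph{children} of $B$. A stack without children is a \emph{leaf}.

By Lemma~\ref{lem:join}, every stack other than a root has a unique parent. Give each root weight $1$, and let each stack divide its weight equally among its children.

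\begin{claim}\label{clm:tree}
Suppose that in a family of $k$ stacks of the same size $t$, we select at least $g$ key flags from each member. Then at least $(g-1)k$ distinct flags are selected.
\end{claim}

\begin{proof}
Link two stacks if they have a common key flag. We may assume that the family is connected.

First let $1+k(t-1)\le p$, and order the family so that every initial segment is connected. Then each member is an extension of the union of the earlier ones. This follows by induction on $k$. The last member $B$ is an extension of some earlier member. We can rebuild the union of the earlier members starting from that one, and by Lemma~\ref{lem:ext} the set $B$ remains an extension at each step. So each member shares only one flag with the earlier ones, and this is one of its key flags. The claim follows in this case. Moreover, the union $S$ of the family is tight and has $1+k(t-1)$ vertices.

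It remains to exclude larger families. If $t=4$ or $t=5$, then $t-1$ divides $p-1$, and a connected subfamily with $(p-1)/(t-1)$ members would give a tight $p$-set.

Let $t\ge6$, and pass to a connected subfamily whose size $k$ is the largest even number with $k(t-1)\le p-1$. Then $k\ge6$. The parent of each member has at least $((t-4)^2+1)/2$ blocked key flags. All but one of these, and so at least $(t-1)/3$ of them, give extensions of the member with at most three vertices. These flags are not key flags of the member. By the previous paragraph and Lemma~\ref{lem:ext}, they are distinct for different members and give extensions of $S$.

So $S$ has at least $2(t-1)$ extensions, each adding one or two vertices. Now $p-|S|$ is even and less than $2(t-1)$. Using the larger extensions first, we reach a tight $p$-set, a contradiction.
\end{proof}

In a leaf of size $t\le L$, more than half of the key flags are free. By Claim~\ref{clm:tree}, there are at most $z/2$ leaves of size $4$, at most $z/5$ of size $5$, and at most $2z/((t-2)^2-1)$ of size $t$ for $6\le t\le L$. Stacks of size at least $6$ have weight at most $\frac13$. So the leaves of size at most $L$ have total weight at most
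\[
z\left(\frac12+\frac15+\frac23\sum_{t\ge6}\frac1{(t-2)^2-1}\right)=z\left(\frac7{10}+\frac7{36}\right)\le z.
\]

The remaining leaves have size $L+1$ or $L+2$, and their total weight is at least $\rho-z\ge D$. By Claim~\ref{clm:tree} there are at most $2nN\le2n^2$ of them. Each has at least $(L-4)/2$ ancestors, and the $i$th ancestor, counting from the root, has at least $i$ children. So each has weight at most $1/\lfloor(L-4)/2\rfloor!$.
\end{proof}

\section{Preliminaries for the upper bounds}

\subsection{Intuition}

By \eqref{eq:D}, we need a coloring with more cherries than unhit flags. But an edge that hits a flag of a tight set from outside enlarges that set. So many flags of tight sets must stay unhit, and these must be shared among many tight sets.

In~\cite{BCD24} this sharing is arranged through shareable edges and non-touching colors, and the shareable edges are colored in a separate phase. We instead carry out all the sharing, and color the shared edges, inside one large finite gadget. We then pack that gadget with no further sharing. This is what makes the theorem of~\cite{JMS} applicable.

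Lemmas~\ref{lem:pack} and~\ref{lem:small} below are colored analogues of Theorem~3.1 of Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}. The deduction of Theorem~\ref{thm:limit} follows the strategy of~\cite{DP24,GJKKLP}. Lemma~\ref{lem:amalg} and its repeated use resemble the iterated random construction in~\cite{CHL}.

\subsection{Tools and notation}

For a hypergraph, $\Delta$ is the maximum degree and $\Delta_j$ is the maximum number of edges containing $j$ given vertices. A superscript $(j)$ selects the edges of size $j$. A \emph{conflict} is a set of edges that a matching must not contain. We use the following special case of the main theorem of~\cite{JMS}, which builds on~\cite{GJKKL}.

\begin{theorem}[Joos, Mubayi and Smith~\cite{JMS}]\label{thm:JMS}
Fix integers $a,a'\ge1$ and $\ell\ge2$. Let $\eps>0$ be sufficiently small, and then let $d$ be sufficiently large. Let $X,Y,Z$ be disjoint sets with $d^\eps\le|X|\le|X\cup Y|\le\exp(d^{\eps^3})$. Let each edge of $\mc H_1$ have $a$ vertices in $X$ and $a'$ in $Y$, and let each edge of $\mc H_2$ have one vertex in $X$ and two in $Z$. Let $\mc C$ and $\mc D$ be families of conflicts, each of size between $2$ and $\ell$. Assume the following.
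\begin{enumerate}
\item[(H1)] In $\mc H_1$, vertices of $X$ have degree $d$, vertices of $Y$ have degree at most $d$, and $\Delta_2(\mc H_1)\le d^{1-\eps}$.
\item[(H2)] In $\mc H_2$, vertices of $X$ have degree $d_2>0$ and vertices of $Z$ have degree at most $d^{\eps^4}d_2$. A vertex of $X$ and a vertex of $Z$ lie together in at most $d^{-\eps}d_2$ edges.
\item[(C)] Conflicts in $\mc C$ use only edges of $\mc H_1$. We have $\Delta(\mc C^{(2)})\le d^{1-\eps}$, $\Delta(\mc C^{(j)})\le\ell d^{j-1}$, and $\Delta_{j'}(\mc C^{(j)})\le d^{j-j'-\eps}$ for $2\le j'<j$.
\item[(D)] Each conflict in $\mc D$ has at least two edges of $\mc H_2$. For $x\in X$, consider those with $j_1$ edges of $\mc H_1$ and $j_2$ edges of $\mc H_2$ in which an edge of $\mc H_2$ covers $x$. There are at most $d^{j_1+\eps^4}d_2^{j_2}$ of them. At most $d^{j_1-j'-\eps}d_2^{j_2}$ of them contain $j'\ge1$ given edges of $\mc H_1$. At most $d^{j_1-\eps}d_2^{j_2}$ of them have an edge of $\mc H_2$ covering a given $y\in X\setminus\{x\}$.
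\end{enumerate}
Then $\mc H_1\cup\mc H_2$ has a matching that covers $X$ and contains no conflict.
\end{theorem}

\section{Packing gadgets}

\subsection{Existence of the limit}

\begin{lemma}\label{lem:pack}
Let $G$ be a good saturated gadget with $a$ edges. Suppose that $b$ flags and $c$ pairs of colors lie in tight sets of $G$. Then
\[
f(n,p,\ql)\le\max\left\{\frac b{2a},\sqrt{\frac ca}\right\}n+o(n).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the maximum above, and let $G$ have $s$ points. A pair of points is \emph{claimed} if it lies in a tight set. The claimed pairs of vertices are exactly the edges of $G$.

Take $N=\lceil\lambda n\rceil+1$ colors. Let $X=E(K_n)$, and let $Y$ consist of all flags and all pairs of these colors. Place $G$ injectively on the $n$ vertices and $N$ colors in all possible ways. The set of claimed pairs of each placement is an edge of $\mc H_1$, and we identify each edge with one placement that gives it.

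By symmetry, all vertices of $X$ have the same degree $d=\Theta(n^{s-2})$. Flags have degree $db\binom n2/(anN)\le d$, and pairs of colors have degree $dc\binom n2/(a\binom N2)\le d$. Also $\Delta_2(\mc H_1)=O(n^{s-3})$.

We choose $\ell$ large, then $\eps<1/(2s)$ small, and put $\eta=\eps^4/(2\ell)$. Take $d_2=\lceil n^{1-\eta}\rceil$ further colors, and let $Z$ be the set of their flags. For each edge $uv$ and each further color $\chi$, put $\{uv,(u,\chi),(v,\chi)\}$ in $\mc H_2$. We view it as a placed gadget with one edge and three points. Conditions (H1) and (H2) hold.

Call a matching of $j\ge2$ placed gadgets \emph{bad} if they have nonempty edge sets $F_1,\dots,F_j$ whose union $F$ has at most $p$ vertices and satisfies $\delta(F)\le2$. Then $j\le\binom p2$. The conflicts are the minimal bad matchings. Those within $\mc H_1$ form $\mc C$, and the others form $\mc D$. Write $F_I=\bigcup_{i\in I}F_i$. By minimality, $\delta(F_I)\ge3$ whenever $2\le|I|<j$. We also have $\delta(F_i)\ge2$, and if equality holds then every pair in $\pt(F_i)$ is claimed.

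No conflict has exactly one edge of $\mc H_2$. Indeed, removing that edge from $F$ would not increase $\delta(F)$, so $j=2$ by minimality. Then \eqref{eq:delta} shows that the other gadget claims this edge, which is impossible in a matching. Likewise, the two gadgets of a conflict in $\mc C^{(2)}$ share at least three points. Thus $\Delta(\mc C^{(2)})=O(n^{s-3})$.

For the other conditions, let the $i$th gadget have $s_i\in\{s,3\}$ points. Suppose we fix the gadgets indexed by $I$, together with a set $P$ such that $\pt(F_I)\subseteq P\subseteq\pt(F)$. The number of points left to choose is at most
\[
|\pt(F)|-|P|+\sum_{i\notin I}(s_i-|\pt(F_i)|)\le\sum_{i\notin I}(s_i-2)-g,\qquad\text{where }g=|P|-|F_I|-2.
\]
So the number of completions has a factor $O(d)$ for each remaining edge of $\mc H_1$, a factor $O(n)$ for each remaining edge of $\mc H_2$, and a factor $n^{-g}$.

Fixing one gadget, or one $x\in X$, gives $g\ge0$. Each of the following gives $g\ge1$:
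\begin{itemize}
\item fixing at least two of the gadgets but not all, by minimality;
\item fixing distinct $x,y\in X$, since they have at least three endpoints;
\item fixing one edge of $\mc H_1$ and an $x$ covered by an edge of $\mc H_2$, since the former does not claim $x$.
\end{itemize}
As $n^{j_2}\le n^{\eps^4/2}d_2^{j_2}$, conditions (C) and (D) follow.

Theorem~\ref{thm:JMS} now gives a coloring of $K_n$ with $N+d_2$ colors. Consider a $p$-set with $\df(S)\le2$. Its edges cannot all come from one gadget, because $G$ is good. They cannot come from several, because there is no conflict. So no such set exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Taking $G$ to be one edge gives $f(n,p,\ql)\le n+o(n)$. So for large $m$, Lemma~\ref{lem:good} shows that a $(p,\ql)$-coloring of $K_m$ with $k=f(m,p,\ql)$ colors is good. It is a saturated gadget with $a=\binom m2$, $b\le mk$ and $c\le\binom k2$. By Lemma~\ref{lem:pack},
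\[
\limsup_{n\to\infty}\frac{f(n,p,\ql)}n\le\frac{f(m,p,\ql)}{m-1}.
\]
Now take the lower limit as $m\to\infty$.
\end{proof}

For optimal colorings we have $D/n^2\to1-\lambda_p$. So Propositions~\ref{prop:6} and~\ref{prop:7} give $\lambda_6\ge\frac56$ and $\lambda_7\ge\frac{121}{133}$. Propositions~\ref{prop:exp} and~\ref{prop:12} give the upper bounds on $1-\lambda_p$ in Theorem~\ref{thm:large}. For $p<100$ we only need $\lambda_p>0$, which is in~\cite{EG}.

\subsection{Sharing pairs of points}

\begin{lemma}\label{lem:amalg}
Let $G$ be a good gadget, let $U$ be a nonempty set of pairs of its points that contains no edge of $G$, and let $\mu$ be a positive integer. There is a sparse gadget $G'$, which is an edge-disjoint union of $M\ge1$ copies of $G$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The pairs in $U$ have at most $3|U|M/\mu$ distinct images. There are at most $3|U|M/\mu$ choices of a copy and a pair $u\in U$ for which the image of $u$ lies in more than $2\mu$ copies.
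\item Two copies share at most two points. If they share two, these are the image of the same pair of $U$ in both.
\item Every tight set is a union of tight sets of distinct copies, called its \emph{pieces}, which contain all its edges. The pieces can be ordered so that each one after the first shares exactly two points with the earlier ones. These two points form the image of a pair of $U$ and lie in a single earlier piece.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each of the $s$ points of $G$ by a class of $n$ points, and regard each transversal as a copy of $G$. For every pair in $U$, mark each pair between the two corresponding classes independently with probability $\xi$, a small constant. Then select each transversal whose $|U|$ pairs are all marked, independently with probability $\mu\xi^{1-|U|}n^{2-s}$.

We expect $\mu\xi n^2$ selected copies and $|U|\xi n^2$ marked pairs. Given a selected copy and one of its $U$-pairs, the number of other selected copies through that pair has mean and variance $\mu+o(1)$. By Chebyshev's inequality, the expected number of choices described in the second part of (a) is at most $(1+o(1))|U|\xi n^2$.

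Consider $j\le\binom p2$ transversals with $w$ points and $j|U|-\sigma$ distinct $U$-pairs in total. They are all selected with probability $\mu^j\xi^{j-\sigma}n^{-j(s-2)}$. Call the family \emph{bad} if $w\le j(s-2)+1$, or if $w=j(s-2)+2$ and $\sigma\le j-2$. The expected number of selected bad families is $O(\xi^2n^2)+O_\xi(n)$. Delete one copy from each of them.

Let $M$ copies remain, and let $\Sigma$ be the number of marked pairs plus the number of choices above. For small $\xi$ and large $n$, the expectation of $M-\mu\Sigma/(3|U|)$ is positive. We fix an outcome where this quantity is positive. Then (a) holds, and (b) holds because no family of two copies is bad.

Now take $j\le\binom p2$ copies, and form the incidence graph between these copies and their $U$-pairs. A cycle in it would give a bad family, so it is a forest with $j-\sigma$ components. Thus $w\ge j(s-2)+2$. If equality holds, the graph is a tree. In that case, in an order along the tree, each copy shares exactly one $U$-pair and no other point with the earlier copies.

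Finally, let $F\ne\emptyset$ be the edge set of a set of at most $p$ vertices, and split it into nonempty parts $F_1,\dots,F_j$ according to the copies. Then
\[
j(s-2)+2\le w\le|\pt(F)|+\sum_i(s-|\pt(F_i)|)=\delta(F)+\sum_i(s-\delta(F_i))\le\delta(F)+j(s-2).
\]
Hence $G'$ is sparse. If $\delta(F)=2$, then each $F_i$ spans a tight set, and every point that its copy shares with another of the $j$ copies lies in $\pt(F_i)$. This proves (c).
\end{proof}

Call a tight set \emph{small} if it has at most $p/2+1$ vertices.

\begin{lemma}\label{lem:small}
Let $G$ be a good gadget with $a$ edges in which every small tight set is a clique. Suppose that $b$ flags and $c$ pairs of colors lie in small tight sets. Then $\lambda_p\le\max\{b/(2a),\sqrt{c/a}\}$.
\end{lemma}

\begin{proof}
Suppose that no pair in $U$ lies in a small tight set. Then two pieces as in Lemma~\ref{lem:amalg}(c) would have more than $p$ vertices together. So every tight set of $G'$ lies in one copy, and $G'$ is good.

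First apply this with $U$ the set of non-adjacent pairs of vertices that lie in tight sets, and saturate the result. If $\mu$ is large, the new edges are an arbitrarily small proportion of all edges. Each contributes only its own two flags to the small tight sets.

Next apply it to the resulting gadget, with $U$ the set of flags and pairs of colors that lie in a tight set but in no small one. If the new $\mu$ is large, the images of $U$ are arbitrarily few compared with the edges. (We skip either step if its set $U$ is empty.) The final gadget is good and saturated, and Lemma~\ref{lem:pack} gives a bound arbitrarily close to the one stated.
\end{proof}

Adding $4c$ disjoint edges in new colors preserves $2a-b$ and makes $\sqrt{c/a}\le\frac12$. So under the hypotheses of Lemma~\ref{lem:small},
\begin{equation}\label{eq:gain}
1-\lambda_p\ge\min\left\{\frac12,\ \frac{2a-b}{2a+8c}\right\}.
\end{equation}

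\section{Upper bounds}

To \emph{attach a cherry} at a flag $(v,\chi)$, add two new vertices $u,w$, color $uw$ with $\chi$, and give $vu$ and $vw$ one new color. The following is immediate from \eqref{eq:delta}.

\begin{observation}\label{obs:attach}
Attaching a cherry preserves sparseness. The new tight sets are the cherry, its edges, and the sets $S\cup\{u,w\}$ of size at most $p$, where $S$ is an old tight set containing the flag.
\end{observation}

Note also that a gadget with $a$ edges and $k$ edge-disjoint cherries has at most $2a-k$ hit flags.

\subsection{The cases $p=5,6,7$}

Let $F_k$ be obtained from an edge $xy$ by attaching $k$ cherries at each of its two flags. Its tight sets are edges, unions of cherries with a common apex, and sets of even size containing $x$ and $y$.

For $p=5$, the graph $F_1$ is the gadget of~\cite{BCD24}. It is good, and it has $(a,b,c)=(7,12,2)$ in Lemma~\ref{lem:small}. This recovers $\lambda_5\le\frac67$.

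\begin{proof}[Proof of Theorem~\ref{thm:small}]
Only the upper bounds remain. For $p=6$, take $k$ cherries that share their apex flag and no other point. Apart from edges, all tight sets have odd size, so this gadget is good. It has $(a,b,c)=(3k,5k+1,k)$. Letting $k\to\infty$ gives $\lambda_6\le\frac56$.

For $p=7$, start with $F_2$. It has $13$ edges and four paws, and its tight sets of odd size have three or five vertices. Let $U$ consist of the eight non-adjacent pairs of vertices inside the paws. Every tight set containing one of them has even size. Apply Lemma~\ref{lem:amalg} with $\mu$ large. Tight sets with several pieces then have even size at least $6$.

Color each image of a pair of $U$ with its own new color. Each of the $4M$ paws is now a clique with five flags that are not hit inside it. By Lemma~\ref{lem:amalg}(b), these $20M$ flags are distinct and unhit, and they lie in no tight set of odd size. Attach two cherries at each of them.

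By Observation~\ref{obs:attach}, all tight sets of odd size still have three or five vertices, so the gadget is good. Its small tight sets are the edges, the $44M$ cherries and the $4M$ paws. Therefore
\[
133M\le a\le133M+24M/\mu,\qquad b\le2a-44M+20M,\qquad c\le40M+6\cdot4M.
\]
Since $\sqrt{64/133}<\frac{121}{133}$, letting $\mu\to\infty$ in Lemma~\ref{lem:small} gives $\lambda_7\le1-\frac{12}{133}$.
\end{proof}

\subsection{A gadget for every $p$}

\begin{prop}\label{prop:all}
For every $p\ge4$ we have $1-\lambda_p\ge p^{-O(p)}$.
\end{prop}

\begin{proof}
Start with a paw if $p$ is odd, and with a bowtie if $p$ is even. Repeat the following for as long as possible: saturate the gadget, and attach a cherry at a free flag of some tight set.

A tight set containing a free flag has at least four vertices. So by Observation~\ref{obs:attach}, every tight set with at least four vertices arises from the initial root by adding attached cherries one at a time, each at a flag of the set built so far. Its size therefore differs from $p$ in parity, and the gadget stays good.

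A tight set has fewer than $p^3$ flags, and at most one cherry is attached at each flag. Hence there are at most $\sum_{j\le p/2}p^{3j}=p^{O(p)}$ tight sets with at least four vertices. It follows that the process stops, with $a,c\le p^{O(p)}$.

At the end, every unhit flag of a tight set is an apex flag. Each attached cherry accounts for one such flag. The initial root has one more cherry than it has unhit apex flags. So $b\le2a-1$, and \eqref{eq:gain} applies.
\end{proof}

\subsection{A better gadget when $p\not\equiv1\pmod{12}$}

The next proposition completes the proof of Theorem~\ref{thm:large}.

\begin{prop}\label{prop:not12}
If $p\ge8$ and $p\not\equiv1\pmod{12}$, then $1-\lambda_p\ge e^{-O(p)}$.
\end{prop}

\begin{proof}
Choose $m\in\{3,4\}$ not dividing $p-1$, and put $k_0=\lfloor p/(2m)\rfloor$. Let $G_1$ be a saturated paw if $m=3$, and a saturated bowtie if $m=4$. We build good saturated gadgets $G_1,\dots,G_{k_0+1}$, sharing the key flags of larger and larger tight sets.

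In this proof, a \emph{root} is one of the copies of $G_1$ used in the construction. A \emph{block} is a tight set with at least four vertices, and its \emph{rank} is the number of roots it contains. The gadget $G_k$ will have the following properties, where the numbers $\mu_i$ are defined below.
\begin{enumerate}[label=(I\arabic*)]
\item Roots are edge-disjoint, and every cherry lies in a root. A block of rank $j$ has $1+mj$ vertices, is covered by its roots, and contains every root with which it shares an edge.
\item If $T'\subsetneq T$ are blocks, then some flag has atoms $B'\subseteq T'$ and $B\subseteq T$, with $B\not\subseteq T'$, that are blocks of the same rank $i<k$.
\item If $i<k$ and $i\le k_0/2$, then no flag has more than $\mu_i$ atoms of rank $i$.
\end{enumerate}
These hold for $G_1$. By (I1), the small blocks are those of rank at most $k_0$.

\medskip\noindent{\bf The construction.}
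Let $k\le k_0$, and let $U$ be the set of flags of $G_k$ that have an atom of rank $k$. If $U=\emptyset$, put $G_{k+1}=G_k$ and $\mu_k=0$.

Let $u\in U$ have an atom $B$ of rank $k$. Then $u$ has no other atom $A$ with $|A|\le p-mk$. Indeed, if $|A|\le3$, then the size of $A\cup B$ contradicts (I1). Otherwise (I2) gives an extension of $A$ inside $A\cup B$ of rank less than $k$. By Lemma~\ref{lem:ext} this extension is $B$, a contradiction. In particular, every tight set containing $u$ is a block of rank at least $k$.

Let $I_k$ be the maximum, over all roots, of the number of flags having an atom of rank $k$ that contains the root. If $G_k$ has $\rho_k$ roots, then $|U|\le I_k\rho_k$. Apply Lemma~\ref{lem:amalg} with $\mu=300k^2I_k$, saturate the result, and put $\mu_k=2\mu$.

Pieces are glued at flags, so (I1) persists, and the gadget is good because $m\nmid p-1$. Blocks with several pieces have rank at least $2k$. To check (I2), suppose first that some piece of $T'$ is a proper subset of a piece of $T$. Then we use (I2) in that copy. Otherwise some piece of $T$ outside $T'$ is glued to a piece of $T'$ at the image of some $u\in U$. Both pieces have at most $p-mk$ vertices, so each contains its copy of the atom of rank $k$ at $u$.

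Finally, whenever the image of $u\in U$ in some copy lies in more than $\mu_k$ copies, delete the edges of one root of an atom of rank $k$ at $u$ in that copy. By (I1), the only blocks destroyed are those containing a deleted root. The resulting gadget $G_{k+1}$ satisfies (I1) and (I2). It satisfies (I3) for $i=k$ by these deletions, and for $i<k$ by Lemma~\ref{lem:amalg}(b).

Let $z_k$ be the number of flags of $G_k$ with an atom of rank less than $k$. By Lemma~\ref{lem:amalg}(a),
\[
\rho_{k+1}\ge M\rho_k\left(1-\frac1{100k^2}\right)\qquad\text{and}\qquad z_{k+1}\le M\left(z_k+\frac{\rho_k}{100k^2}\right).
\]
Since $z_1=0$, we have $z_k\le\rho_k/2$ throughout.

\medskip\noindent{\bf Counting nearby roots.}
Put $\psi(t)=(5t+1)^{2/3}$. By concavity,
\begin{equation}\label{eq:psi}
\psi(d_1)+\psi(d_2)+\psi(d_3)\le\psi\bigl(2(d_1+d_2+d_3)+1\bigr).
\end{equation}
Young's inequality gives $\psi(2i)\log(2s+2i)\le\frac12i^{3/4}+O(\sqrt s)$ for $i,s\ge1$. So there is an absolute constant $\gamma$ such that
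\begin{equation}\label{eq:gamma}
s+\sum_{i\ge1}e^{-i^{3/4}}(2s+2i)^{\psi(2i)}\le e^{\gamma\sqrt s}\qquad\text{for all }s\ge1.
\end{equation}

Work in $G_k$, and fix $j\le\min\{k,k_0\}$. Suppose that a block $S$ and a root $R$ lie in a common block of rank at most $j$. By Lemma~\ref{lem:union} there is a smallest such block $\langle S,R\rangle$, and we put $d(S,R)=\rk\langle S,R\rangle-\rk S$. Otherwise we put $d(S,R)=\infty$.

\begin{claim}\label{clm:count}
Let $0<x\le1$, and suppose that
\begin{equation}\label{eq:hyp}
500\,i^3\mu_ix^i\le\exp(-i^{3/4}-\gamma\sqrt i)\qquad\text{for all }i\le j/2.
\end{equation}
Then for every block $S$ of rank $s$ and every integer $t\ge0$,
\[
\sum_{R:\ d(S,R)\le t}x^{d(S,R)}\le\min\left\{(2s+2t)^{\psi(t)},\ e^{\gamma\sqrt s}\right\}.
\]
\end{claim}

\begin{proof}
We use induction on $t$. The roots inside $S$ contribute at most $s$, which settles the case $t=0$.

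Let $1\le d(S,R)\le t$ and $T=\langle S,R\rangle$. Let $T'\subseteq T$ be a maximal block that contains $R$ and has no root in common with $S$. Apply (I2) to obtain atoms $B'\subseteq T'$ and $B$ of rank $i$ at a flag $\phi$. By Lemma~\ref{lem:ext}, $T'\cup B$ is a block, and $B$ meets $T'$ in one vertex. Hence $i\le j/2$, and by maximality $B$ shares a root with $S$. So $S\cup B$ is a block of rank less than $s+i$, and it has no root in common with $T'$.

The flag $\phi$ is specified by three vertices of $B$, namely its own vertex and the endpoints of an edge of its color. Choose roots $R_1,R_2,R_3$ of $B$ containing these vertices. Put $S_0=S$, and for $h=1,2,3$ put $S_h=\langle S_{h-1},R_h\rangle$ and $d_h=d(S_{h-1},R_h)$. All these blocks lie in $S\cup B$, so
\[
d_1+d_2+d_3\le i-1\qquad\text{and}\qquad d(S,R)\ge d_1+d_2+d_3+i+d(B',R).
\]
In particular, $2(d_1+d_2+d_3)+1\le\min\{2i,t\}$.

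Now fix $i$. There are at most $i^3$ triples $(d_1,d_2,d_3)$. For each of them, the induction hypothesis and \eqref{eq:psi} bound the sum of $x^{d_1+d_2+d_3}$ over $R_1,R_2,R_3$ by $(2s+2i)^{\psi(\min\{2i,t\})}$. Given these roots, there are at most $125$ choices for $\phi$ and then at most $\mu_i$ for $B'$. The sum of $x^{d(B',R)}$ over $R$ is at most $e^{\gamma\sqrt i}$, again by induction. By \eqref{eq:hyp}, the whole sum is at most
\[
s+\frac14\sum_{i\le t}e^{-i^{3/4}}(2s+2i)^{\psi(\min\{2i,t\})}.
\]
This is at most $(2s+2t)^{\psi(t)}$, because $\sum_ie^{-i^{3/4}}<2$. It is at most $e^{\gamma\sqrt s}$ by \eqref{eq:gamma}.
\end{proof}

Put $x_j=\exp(-\beta(2-j^{-1/4}))$, where $\beta$ is a large absolute constant. We show by induction on $k$ that
\begin{equation}\label{eq:mu}
\mu_k\le75000\,k^2e^{3\gamma\sqrt k}x_k^{-k}.
\end{equation}
For $i\le j/2$ we have $(x_j/x_i)^i\le\exp(-\beta i^{3/4}/7)$. So for large $\beta$, the bounds \eqref{eq:mu} for $i\le j/2$ imply \eqref{eq:hyp} with $x=x_j$.

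Take $j=k$. Each flag counted by $I_k$ is specified, as above, by vertices of three roots in its atom. We add these roots one at a time to the given root, staying inside the atom. Three applications of Claim~\ref{clm:count} give $I_kx_k^k\le125e^{3\gamma\sqrt k}$, which is \eqref{eq:mu}.

\medskip\noindent{\bf Conclusion.}
Apply Claim~\ref{clm:count} to $G_{k_0+1}$ with $j=k_0$. Each root lies in a common small block with at most $e^\gamma x_{k_0}^{-k_0}=e^{O(p)}$ roots. Delete all edges that lie in no small block, and let $\rho=\rho_{k_0+1}$. An edge of a small block is specified by two of its vertices, and a pair of its colors by four. Hence $a,c\le e^{O(p)}\rho$.

Each root has one more cherry than it has unhit apex flags. Every other unhit flag of a small tight set has an atom of rank at most $k_0$, and there are at most $\rho/2$ such flags. Thus $2a-b\ge\rho/2$, and \eqref{eq:gain} finishes the proof.
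\end{proof}

\section{Concluding remarks}

The first values of $\lambda_p$, for $p=3,\dots,7$, are
\[
1,\qquad\frac56,\qquad\frac67,\qquad\frac56,\qquad\frac{121}{133}.
\]
We have not determined $\lambda_p$ exactly for any $p\ge8$, and we have made no attempt to optimize the constants in Theorem~\ref{thm:large}.

Pairs of colors did not affect the values of $\lambda_5$, $\lambda_6$ or $\lambda_7$. For $p=8$ they may matter, because two disjoint paws with two common colors would form a tight $8$-set. In view of the square root in Lemma~\ref{lem:pack}, it is natural to ask whether $\lambda_p$ can be irrational.

\begin{thebibliography}{99}

\bibitem{BCD23} P. Bennett, R. Cushman and A. Dudek, \emph{Generalized Ramsey numbers at the linear and quadratic thresholds}, Electron. J. Combin. 32 (2025), P1.16.

\bibitem{BCD24} P. Bennett, R. Cushman and A. Dudek, \emph{The generalized Ramsey number $f(n,5,8)=\frac67n+o(n)$}, arXiv:2408.01535.

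\bibitem{BCDP} P. Bennett, R. Cushman, A. Dudek and P. Pra\l at, \emph{The Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)=\frac56n+o(n)$ -- so Gy\'arf\'as was right}, arXiv:2207.02920.

\bibitem{CHL} T.-W. Chao, X. Huang and H. Liu, \emph{Asymptotics of the Brown--Erd\H{o}s--S\'os problem at integer exponents}, arXiv:2609.38115.

\bibitem{DP24} M. Delcourt and L. Postle, \emph{The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$}, arXiv:2210.01105.

\bibitem{E75} P. Erd\H{o}s, \emph{Problems and results on finite and infinite graphs}, in Recent Advances in Graph Theory, Academia, Prague, 1975, 183--192.

\bibitem{EG} P. Erd\H{o}s and A. Gy\'arf\'as, \emph{A variant of the classical Ramsey problem}, Combinatorica 17 (1997), 459--467.

\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn and L. Lichev, \emph{Conflict-free hypergraph matchings}, J. Lond. Math. Soc. 109 (2024).

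\bibitem{GJKKLP} S. Glock, F. Joos, J. Kim, M. K\"uhn, L. Lichev and O. Pikhurko, \emph{On the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os}, arXiv:2209.14177.

\bibitem{GKLPS} S. Glock, J. Kim, L. Lichev, O. Pikhurko and S. Sun, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for $k=5,6,7$}, arXiv:2403.04474.

\bibitem{GHPSZ} E. Gomez-Leos, E. Heath, A. Parker, C. Schwieder and S. Zerbib, \emph{New bounds on the generalized Ramsey number $f(n,5,8)$}, arXiv:2308.16365.

\bibitem{JM} F. Joos and D. Mubayi, \emph{Ramsey theory constructions from hypergraph matchings}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{JMS} F. Joos, D. Mubayi and Z. Smith, \emph{Conflict-free hypergraph matchings and coverings}, arXiv:2407.18144.

\end{thebibliography}

\end{document}
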